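\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title{The $n$-or-infinity problem for symmetric closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed characteristic on a centrally symmetric hypersurface in $\R^{2n}$ is symmetric if the antipodal map preserves it. Symmetric closed characteristics are the non-contractible Reeb orbits of the quotient $\R P^{2n-1}$. On a convex hypersurface in $\R^4$ there are two of them or infinitely many. We study this dichotomy in higher dimensions, for strictly convex hypersurfaces whose symmetric closed characteristics are nondegenerate. Nothing is assumed about the other closed characteristics. We prove that there are exactly $n$ or infinitely many symmetric ones when $2n\le14$. The same holds in every dimension unless the shortest one has a pair of Floquet multipliers $\lambda,-\lambda$. In all cases, more than $2n-2$ symmetric closed characteristics force infinitely many. The proof identifies the sublevel sets of an antiperiodic action functional as homology spheres, and compares their equivariant Euler classes with those of negative eigenspaces modulo large primes.
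\end{abstract}

\section{Introduction}\label{sec:intro}

A convex Hamiltonian system in $\R^{2n}$ is expected to have either $n$ or infinitely many periodic orbits on an energy level. When the system has a symmetry, its orbits are sorted by free homotopy classes of the quotient, and one can ask for the same dichotomy within one class. This paper treats the oldest case, central symmetry. Section \ref{sec:intro} states the result and outlines the proof. Section \ref{sec:background} collects background, and Sections \ref{sec:homology}, \ref{sec:euler} and \ref{sec:count} contain the details.

\subsection{Symmetric closed characteristics}

Identify $\R^{2n}$ with $\C^n$, where $n\ge2$, and write $J$ for multiplication by $i$. Let $\Sigma=-\Sigma$ be a smooth compact hypersurface which is \emph{strictly convex}, meaning that it bounds a convex body and has positive definite second fundamental form. Let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sigma$. A \emph{closed characteristic} is a periodic solution of $\dot y=J\nabla H(y)$ on $\Sigma$. We identify solutions with the same image.

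A closed characteristic $y$ is \emph{symmetric} if its image is invariant under $-1$. Its minimal period is then $2T_y$, where $y(s+T_y)=-y(s)$. We call $y$ \emph{nondegenerate} if none of its $2n-2$ nontrivial Floquet multipliers is a root of unity. An ellipsoid whose frequencies have pairwise irrational ratios has exactly $n$ closed characteristics, all symmetric and nondegenerate.

\subsection{Definitions and overview of the dual action}

Let $\cE$ be the space of locally square integrable $w:\R\to\R^{2n}$ with $w(s+1)=-w(s)$, and let $\partial^{-1}w$ be the antiperiodic primitive of $w$. With $H^*$ the Legendre transform of $H$, set
\[
\cH(w)=\int_0^1H^*(w)\,ds,\qquad A(w)=\frac12\int_0^1\langle J\partial^{-1}w,w\rangle\,ds .
\]
The \emph{dual action} is $\Psi=\cH/A$, defined where $A>0$. It is invariant under scaling, and its sublevel sets are
\[
X_t=\{w\in\cE:\ \cH(w)=1,\ tA(w)>1\}.
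\]
If $w$ is critical with value $t$, then $z=\nabla H^*(w)$ solves $\dot z=tJ\nabla H(z)$ and $z(s+1)=-z(s)$. Thus the critical points are the odd iterates $y^m$ of the symmetric closed characteristics, and $\Psi(y^m)=mT_y$.

The circle $G=\R/2\Z$ acts by translation. The critical circle of $y^m$ has stabilizer $\Z_m$. For odd $k$, the substitution $w(s)\mapsto w(ks)$ identifies
\begin{equation}\label{eq:fixed}
X_{t/k}\cong X_t^{\Z_k}.
\end{equation}

\subsection{Main result and connections to other work}

\begin{theorem}\label{thm:main}
Let $\Sigma=-\Sigma\subset\R^{2n}$ be strictly convex. Suppose that its symmetric closed characteristics are nondegenerate and that their number $N$ is finite.
\begin{enumerate}
\item[(a)] If $n\le7$, then $N=n$.
\item[(b)] For any $n$, we have $N=n$ unless the shortest symmetric closed characteristic has two Floquet multipliers of the form $\lambda$ and $-\lambda$.
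\item[(c)] For any $n$, we have $\frac n2+1\le N\le 2n-2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that the symmetric closed characteristics of $\Sigma$ are nondegenerate. If there are more than $2n-2$ of them, then there are infinitely many. In $\R^{2n}$ with $2n\le14$ there are exactly $n$ or infinitely many.
\end{corollary}

Liu, Long and Zhu \cite{LLZ} proved that $\Sigma$ has at least $n$ closed characteristics. \c Cineli, Ginzburg and G\"urel \cite{CGG1} proved that a nondegenerate, dynamically convex, centrally symmetric hypersurface has exactly $n$ or infinitely many. Both results count all closed characteristics. For the symmetric ones, Wang \cite{W} found two. Abreu, Liu and Macarini \cite{ALM} extended this to dynamically convex hypersurfaces with cyclic symmetry, and asked whether there are always $n$. For $n=2$, the dichotomy for symmetric orbits follows from global surfaces of section and a refinement of Franks' theorem; see Liu, Wang and Yan \cite{LWY}. For $n\ge3$ we know of no earlier upper bound on $N$ that does not assume the total number of closed characteristics to be finite.

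\begin{remark}(The other orbits)
Theorem \ref{thm:main} is not a consequence of \cite{CGG1}. For each $n\ge3$, Appendix \ref{app} gives a hypersurface that satisfies its hypotheses and has infinitely many non-symmetric closed characteristics.
\end{remark}

\begin{remark}(What is not proved)
For $n\ge8$ we do not prove $N=n$ when the resonance in (b) occurs. Remark \ref{rem:limit} shows that the identities used here cannot do so. We also do not treat degenerate symmetric orbits.
\end{remark}

\subsection{Structure of proof of main theorem}

Section \ref{sec:homology} shows that every $X_t$ is an integral homology sphere. We follow the strategy of \cite{CGG1}, which builds on \cite{Sh} and \cite{LZ}: homology classes have bounded lifetime, indices recur, and Smith theory carries the resulting information back to all levels. Here it is run in the antiperiodic setting, where only symmetric orbits are visible.

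Let $y$ be the shortest symmetric orbit. Section \ref{sec:euler} compares the negative sphere of $y^m$ with the sublevel set below it. Equality of their dimensions is an identity between the rotation numbers of $y$ and the periods of the other orbits. Identities of this kind are studied in \cite{CGG2}. For odd $m$ alone they are too weak, because they do not see the duplication formula for the sawtooth function (compare \cite{K}).

The new ingredient is a second identity. The two spheres are equivariantly homology equivalent, so their Euler classes agree modulo every prime dividing $m$. This is the invariant that classifies lens spaces up to homotopy; see \cite{tD}. Section \ref{sec:count} converts both identities into linear conditions on the tree of preimages of the tent map, and counts.

\section{Background: Morse theory and Bott's index function}\label{sec:background}

From now on the hypotheses of Theorem \ref{thm:main} are in force, and ``orbit'' means symmetric closed characteristic.

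\subsection{Equivariant Morse theory of the dual action}

Let $V(y^m)$ be the negative space of the second variation of $\Psi$ at $y^m$. It is a representation of $\Z_m$, of dimension $\ind(y^m)$. Since $m$ is odd, $\Z_m$ preserves its orientation. Nondegeneracy says that all critical circles are Morse--Bott. We use the following standard statement.

\begin{proposition}\label{prop:handles}
The set $X_t$ is empty for small $t$. When $t$ crosses a critical value, $X_t$ changes up to $G$-homotopy by the attachment of one handle $G\times_{\Z_m}D(V(y^m))$ for each critical circle at that level.
\end{proposition}

This is equivariant Morse theory \cite{Wa}, applied after the usual finite dimensional reduction. Below a given level, $\cH-tA$ is strongly convex in all but finitely many Fourier modes. Minimizing in those directions gives a $G$-invariant $C^{1,1}$ function on a finite dimensional manifold. It is smooth near its critical circles, and it has the same negative representations and the same equivariant homotopy types of sublevel sets. See \cite[Ch.~V]{E} and \cite{AK} for periodic functions. The antiperiodic functions are the fixed space of an involution preserving that construction.

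In particular, for regular $t$ the space $X_t$ has the $G$-homotopy type of a finite $G$-complex, and $\chi(X_t)=0$. We regard the empty set as a sphere of dimension $-1$.

\subsection{Bott's index function}

Let $M_y$ be the time $T_y$ linearized flow along $y$. It equals $-1$ on the symplectic plane spanned by $y(0)$ and $\dot y(0)$. The squares of its other eigenvalues are the nontrivial Floquet multipliers.

For $\omega\in S^1\setminus\{1\}$, let $I_y(\omega)$ be the index of the complexified second variation on functions with $v(s+T_y)=\omega v(s)$. The following properties are in \cite[\S I.5]{E} and \cite[Ch.~9]{L}.
\begin{enumerate}
\item[(B1)] $I_y(\bar\omega)=I_y(\omega)$, and $I_y$ is locally constant off the spectrum of $M_y$. At an eigenvalue, its one-sided limits differ by at most the algebraic multiplicity.
\item[(B2)] $I_y(\omega)\ge n$ for $\omega$ close to $1$.
\item[(B3)] Both one-sided limits at $-1$ equal $I_y(-1)+1$.
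\item[(B4)] $V(y^m)\otimes\C$ is a sum, over the $\omega$ with $\omega^m=-1$, of spaces of dimension $I_y(\omega)$. The generator $2/m$ of $\Z_m$ acts on the $\omega$-summand by $\omega^2$.
\end{enumerate}
By (B1) and (B4), $\ind(y^m)\equiv\ind(y)\pmod 2$.

Put $B(x)=\frac12-\{x\}$. Let $\Delta_y>0$ be the mean of $I_y$. Let $b\in(0,1)$ run over the points at which $x\mapsto I_y(e^{2\pi ix})$ has a nonzero jump $\kappa_b$. These points are irrational. Away from them and from $0$ and $\frac12$, this function equals $\Delta_y+\sum_b\kappa_bB(x-b)$. Summing over $\omega^m=-1$ and using (B3), we get
\begin{equation}\label{eq:bott}
\ind(y^m)+1=\iota_y(m):=m\Delta_y+\sum_b\kappa_bB(\tfrac12-mb).
\end{equation}
The right side is an odd function of the odd integer $m\in\Z$, and $|\iota_y(m)-m\Delta_y|\le C_0$ for a constant $C_0$.

\section{Computation of filtered homology}\label{sec:homology}

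\subsection{Lifetime and recurrence}

\begin{lemma}\label{lem:life}
For all sufficiently large $C$ and all $t>0$, the inclusion $X_t\to X_{t+C}$ is null-homotopic.
\end{lemma}

\begin{proof}
We describe elements of $\cE$ by their restrictions to $[0,1]$. Compressing $w$ affinely onto an interval of length $\theta$ and extending by zero multiplies $\cH$ by $\theta$ and $A$ by $\theta^2$. So it divides $\Psi$ by $\theta$.

Let $v(s)=e^{2\pi Js}e_1$, which has mean zero and $A(v)>0$, and let $C>\Psi(v)$. Put $\theta=t/(t+C)$. Deform $w\in X_t$ to its compression $w'$ onto $[0,\theta]$, and let $v'$ be the compression of $v$ onto $[\theta,1]$. Throughout the deformation $\Psi<t+C$, and also $\Psi(v')<t+C$.

The function $\partial^{-1}w'$ is constant on $[\theta,1]$ and $v'$ has mean zero. Hence both $\cH$ and $A$ are additive on $\alpha w'+\beta v'$. The segment from $w'$ to $v'$ therefore stays in $\{\cH<(t+C)A\}$. After normalization it contracts $X_t$ to a point.
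\end{proof}

\begin{lemma}\label{lem:recur}
There is a set of regular values, meeting every sufficiently long interval in $(0,\infty)$, on which $X_t$ is an $\F_3$-homology sphere.
\end{lemma}

\begin{proof}
Choose $l_0$ with $l_0\Delta_y>C_0+2$ for every orbit $y$. Consider the large $t$ for which all the numbers
\[
t/2T_y,\qquad t\Delta_y/2T_y,\qquad tb/T_y
\]
lie within a small $\eta$ of integers. By almost periodicity these $t$ have bounded gaps. They are regular values. Let $K_y$ and $d_y$ be the even integers nearest to $t/T_y$ and $t\Delta_y/T_y$.

If $\eta$ is small, \eqref{eq:bott} gives $\iota_y(K_y+l)=d_y+\iota_y(l)$ for odd $|l|\le l_0$, since the two sides are integers and are close. For $l>0$ we have $\iota_y(l)\ge1$ and $\iota_y(-l)\le-1$. Using the choice of $l_0$ for the remaining $l$, we obtain
\[
\ind(y^m)\le d_y-2\ \text{ if } mT_y<t,\qquad \ind(y^m)\ge d_y\ \text{ if } mT_y>t.
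\]

Suppose $\tilde H_k(X_t;\F_3)\ne0$. By Lemma \ref{lem:life}, both $H_k(X_t,X_{t-C})$ and $H_{k+1}(X_{t+C},X_t)$ are nonzero. A handle of index $j$ contributes in degrees $j$ and $j+1$. So there are orbits $y,y'$, with iterates at levels in $(t-C,t)$ and $(t,t+C)$ respectively, such that
\[
d_{y'}-1\le k\le d_y-1 .
\]
By \eqref{eq:bott}, $k$ is within a bounded distance of both $t\Delta_y/T_y$ and $t\Delta_{y'}/T_{y'}$. For large $t$ this forces $\Delta_y/T_y=\Delta_{y'}/T_{y'}$, and so $d_y=d_{y'}$. Thus $k=d_y-1$ is odd. The reduced homology is concentrated in odd degrees and $\chi(X_t)=0$, so it is one-dimensional.
\end{proof}

\subsection{All levels}

\begin{proposition}\label{prop:perfect}
Each critical level contains one critical circle. In order of increasing level, their indices are $0,2,4,\dots$. For regular $t$ the space $X_t$ is an integral homology sphere. For each handle, the attaching map of the fibre sphere $S(V(y^m))$ has degree $\pm1$.
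\end{proposition}

\begin{proof}
Let $U$ be an open interval of regular values. For large $j$, the interval $3^jU$ contains a value from Lemma \ref{lem:recur}. By \eqref{eq:fixed} and Smith's theorem \cite[III.5]{Br}, $X_t$ is an $\F_3$-homology sphere for $t\in U$. Its dimension is odd because $\chi(X_t)=0$.

Let $X_-\subset X_+$ be the sublevel sets on the two sides of a critical value. Then $H_*(X_+,X_-;\F_3)$ has dimension at most $2$, and each critical circle contributes $2$. So there is just one circle.

Suppose an orbit $y$ has odd index $j$, and consider the level $T_y$. The handle is $G\times D(V(y))$. The class of $S(V(y))$ lies in $\tilde H_{j-1}(X_-;\F_3)=0$. The class of $G\times S(V(y))$ is obtained from it by the action of $G$, so it vanishes too. Then $\tilde H_*(X_+;\F_3)$ has dimension $3$, a contradiction. Thus all orbits, and hence all their odd iterates, have even index.

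For a handle of even index $j$, the exact sequence now forces $X_-$ and $X_+$ to be $\F_3$-homology spheres of dimensions $j-1$ and $j+1$. Starting from the empty set, the indices are $0,2,4,\dots$.

Suppose inductively that $X_-$ is an integral homology sphere, and let $D$ be the attaching degree. Then $\tilde H_{j-1}(X_+)=\Z/D$. Later handles have index at least $j+2$ and do not change this group, so it vanishes by Lemma \ref{lem:life}. Hence $D=\pm1$, and $X_+$ is an integral homology sphere.
\end{proof}

\section{Euler classes and the shortest orbit}\label{sec:euler}

\subsection{The shortest orbit}

Let $y$ be the orbit with least half period $T$. It is unique and has index $0$, by Proposition \ref{prop:perfect}. The following argument is that of \cite{DDE}.

By (B2) and (B3), $I_y$ passes from a value at least $n$ to the value $1$ along the open upper half circle. At most $n-1$ eigenvalues of $M_y$ lie there. By (B1), there are exactly $n-1$, and $I_y$ drops by the multiplicity at each. Write them as $e^{\pi ir_j}$, with $r_1,\dots,r_{n-1}\in(0,1)$ irrational, and put $r_n=1$. The nontrivial Floquet multipliers of $y$ are $e^{\pm2\pi ir_j}$ for $j<n$.

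Let $\C(h)$ be the character $s\mapsto e^{\pi ihs}$ of $G$. Then (B4) gives an isomorphism of $\Z_m$-representations
\begin{equation}\label{eq:V}
V(y^m)\cong\bigoplus_{j=1}^n\ \bigoplus_{\substack{0<h<mr_j\\ h\text{ odd}}}\C(h).
\end{equation}

\begin{notation}\label{not:mu}
Let $\mu$ be the finitely supported integer valued function on $(0,1)$ given by
\[
\mu=\sum_{j=1}^{n-1}[r_j]-\sum_{y'\ne y}[T/T_{y'}],
\]
where $[r]$ is the indicator of $r$. Write $|\mu_+|$ and $|\mu_-|$ for the sums of its positive and negative parts. The half periods are distinct, so
\begin{equation}\label{eq:mu}
\mu\ge-1,\qquad |\mu_+|\le n-1,\qquad |\mu_-|\le N-1,\qquad \textstyle\sum_r\mu(r)=n-N .
\end{equation}
For $x>0$, let $c(x)$ be the number of odd integers $h$ with $0<h<x$. For an odd prime $\ell$, let $P_\ell(x)$ be the product of those $h$ that are not divisible by $\ell$.
\end{notation}

\subsection{Two identities}

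\begin{proposition}\label{prop:two}
For every positive odd $m$ and every prime $\ell$ dividing $m$,
\begin{align}
\sum_r\mu(r)\,c(mr)&=0,\label{eq:first}\\
\prod_rP_\ell(mr)^{\mu(r)}&=\pm1\quad\text{in }\F_\ell^*.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
The critical circles below $y^m$ are the $(y')^h$ with $h$ odd and $h<mT/T_{y'}$. Their number is $\frac12\ind(y^m)$. Comparison with \eqref{eq:V} gives \eqref{eq:first}.

Write $H^*_G(\mathrm{pt};\Z)=\Z[u]$. Let $X$ be a finite $G$-complex which is an integral homology sphere of dimension $2k-1$, and let $CX$ be its cone. Then $H_G^*(CX,X)$ is free over $\Z[u]$ on a Thom class $U_X$ of degree $2k$. The image of $U_X$ in $H_G^*(CX)=\Z[u]$ is the Euler class $e(X)$.

Suppose that a homology sphere $X_+$ of dimension $2k+1$ is obtained from $X$ by attaching $G\times_{\Z_h}D(V)$, with $h$ odd and $\dim V=2k$. Then $H_G^*(X_+,X)=H^{*-2k}(B\Z_h)$. In degree $2k+2$, the sequence of the triple $(CX_+,X_+,X)$ reads
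\[
0\to\Z\,U_{X_+}\to\Z\,uU_X\to\Z/h\to0 .
\]
Hence $e(X_+)=\pm hu\,e(X)$.

Now let $X$ be the sublevel set just below $mT$, and let $X'=X^{\Z_\ell}$. By Proposition \ref{prop:perfect} and induction, the coefficient of $e(X)$ is, up to sign, the product of the multiplicities $h$ of all critical circles in $X$. The same induction applies to $X'$ by \eqref{eq:fixed}, and gives the product of the multiplicities divisible by $\ell$. So $U_X$ restricts to
\begin{equation}\label{eq:res}
\pm\prod_{y'}P_\ell(mT/T_{y'})\cdot u^{p}\,U_{X'},
\end{equation}
where $2p$ is the difference of the dimensions and $y'$ runs over all orbits.

Put $V=V(y^m)$ and $V'=V^{\Z_\ell}$. The attaching map $f:S(V)\to X$ is $\Z_\ell$-equivariant. Its restriction $S(V')\to X'$ is an attaching map for $y^{m/\ell}$. Both maps have degree $\pm1$ by Proposition \ref{prop:perfect}. So in $\Z_\ell$-equivariant cohomology with coefficients in $\F_\ell$, they pull $U_X$ and $U_{X'}$ back to the Thom classes of $V$ and $V'$, up to sign.

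By \eqref{eq:V}, the Thom class of $V$ restricts to $\pm\prod_{j}P_\ell(mr_j)\,u^p$ times that of $V'$. Compare this with \eqref{eq:res} and cancel the factor $P_\ell(m)$. The result is \eqref{eq:second}.
\end{proof}

\section{Wall crossing and proof of Theorem \ref{thm:main}}\label{sec:count}

\subsection{Walls}

For irrational $\xi$, let $L=\Q+\Q\xi$. For $r\in L$, let $a(r)\in\Q$ be the coefficient of $\xi$. For irrational $r\in L$, let $\epsilon(r)$ be the sign of $a(r)$ and let $v(r)$ be its $2$-adic valuation. We fix one $\xi$ for each plane $L$.

A \emph{wall} in $L$ is a set
\[
W(\lambda)=\{r\in L\cap(0,1)\text{ irrational}:\ \lambda(r)\text{ is an odd integer}\},
\]
where $\lambda:L\to\Q$ is $\Q$-linear and $\lambda(1)$ is an odd integer.

\begin{lemma}\label{lem:wall}
The support of $\mu$ consists of irrational numbers. For every wall $W$,
\[
\sum_{r\in W}\epsilon(r)\mu(r)=0,\qquad\sum_{r\in W}\epsilon(r)v(r)\mu(r)=0 .
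\]
\end{lemma}

\begin{proof}
Let $S(x)=B(\frac{x+1}2)$. It has period $2$ and mean zero, and it jumps by $+1$ at the odd integers. For $x>0$ not an odd integer, $c(x)=\frac x2+S(x)$. No $mr$ with $r\in\supp\mu$ and $m$ odd is an odd integer, since each level contains one critical circle. As $S$ is bounded, \eqref{eq:first} gives $\sum\mu(r)r=0$ and $\sum\mu(r)S(mr)=0$.

By Wilson's theorem, $x\mapsto P_\ell(\ell x)$ extends to a $2$-periodic step function $p_\ell:\R\to\F_\ell^*/\{\pm1\}$. It is multiplied by $h$ when $x$ increases through $h/\ell$, for $h$ odd and prime to $\ell$. Applied to $\ell m$, equation \eqref{eq:second} says that $\prod p_\ell(mr)^{\mu(r)}=1$ for all positive odd $m$.

Let $\lambda:\R\to\R$ be $\Q$-linear, with $\lambda(1)$ an odd integer. Choose $\xi_1,\dots,\xi_k$, independent over $\Q$ together with $1$, and an integer $M$, such that $\supp\mu\subset\frac1M\Z+\sum\Z\xi_i$. By Kronecker's theorem there are positive $m\equiv\lambda(1)\pmod{2M}$ with each $m\xi_i$ arbitrarily close to $\lambda(\xi_i)$ modulo $2$. Therefore
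\begin{equation}\label{eq:torus}
\sum_r\mu(r)S(\lambda(r))=0,\qquad\prod_rp_\ell(\lambda(r))^{\mu(r)}=1,
\end{equation}
provided that no irrational $r\in\supp\mu$ is sent to a jump of the function concerned.

Take $\lambda(1)=1$ and average the first identity over the values $\lambda(\xi_i)\in[0,2]$. What remains is $\sum_{r\in\Q}\mu(r)S(r)=0$. On $(0,1)$ we have $S<0$, and $\mu\le0$ at rational points. So $\mu$ vanishes at rational points.

Now let $W=W(\lambda)$ be a wall in $L$. Extend $\lambda$ to $\R$ so that it takes irrational values on $\supp\mu\setminus L$, and extend $a$ linearly in any way. Compare the first identity in \eqref{eq:torus} at $\lambda+\eta a$ and at $\lambda-\eta a$, as $\eta\to0$. This gives $\sum_W\epsilon\mu=0$.

Next let $\ell$ be a large prime. Adding suitable even multiples of a common denominator to $\lambda(1)$ and $\lambda(\xi)$ does not change $W\cap\supp\mu$. In this way we arrange that $\ell$ divides $\lambda(1)$ and that $\lambda(\xi)$ is a unit modulo $\ell$. Then $\lambda(r)\equiv a(r)\lambda(\xi)\not\equiv0\pmod\ell$ for $r\in L\cap\supp\mu$. Comparing the second identity in \eqref{eq:torus} at $\lambda/\ell\pm\eta a$ gives
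\[
\prod_{r\in W}\big(a(r)\lambda(\xi)\big)^{\epsilon(r)\mu(r)}\equiv\pm1\pmod\ell .
\]
The exponents sum to zero, so $\lambda(\xi)$ drops out. The positive rational number $\prod_W|a(r)|^{\epsilon(r)\mu(r)}$ is thus $\pm1$ modulo every large prime, and so it equals $1$. Its $2$-adic valuation is the second sum in the lemma.
\end{proof}

\subsection{The tree of the tent map}

Call the irrational points of $(0,1)$ \emph{nodes}. A node $r$ has \emph{parent} $\tau(r)=|2r-1|$ and \emph{children} $r_\pm=(1\pm r)/2$. Put $\sigma(r)=1$ if $r>\frac12$ and $\sigma(r)=-1$ otherwise. Then
\[
v(\tau r)=v(r)+1,\qquad\epsilon(\tau r)=\sigma(r)\epsilon(r).
\]
The \emph{components} of this graph are therefore trees, each contained in one plane $L$. A \emph{path} is a sequence $(x_k)_{k\in\Z}$ of nodes with $\tau(x_{k+1})=x_k$.

For $k\ge1$, the node $\tau^k(r)$ is the unique point of $(0,1)$ in $\pm2^kr+2\Z+1$. It follows that two nodes $r,r'$ lie in the same component exactly when $r'\in\pm2^jr+\Z[\frac12]$ for some $j\in\Z$.

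If $r$ lies on a wall, then so does its parent, and so does exactly one of its children. A wall therefore meets each component in a path or not at all.

\begin{lemma}\label{lem:path}
Let $\nu$ be a finitely supported real function on the nodes of $L$. If $\nu$ sums to zero on every wall, then it sums to zero on every path.
\end{lemma}

\begin{proof}
It suffices to find one component $\cC$ meeting $\supp\nu$ on which all path sums vanish. Indeed, we can then set $\nu$ equal to zero on $\cC$, which preserves the hypothesis, and use induction. The number $o(r)=2^{-v(r)}|a(r)|$ is constant on components. Choose $\cC$ so that it is maximal.

Given a path in $\cC$, take a node $x$ on it with $v(x)<v(r)$ for all $r\in\supp\nu$. Write each $r\in\supp\nu$ as $\alpha_rx+\beta_r$ with $\alpha_r,\beta_r\in\Q$. For odd $h$ and $m$, define $\lambda_{h,m}$ by $x\mapsto h$ and $1\mapsto m$. Consider the homomorphisms
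\[
\chi_r:\Z^2\to\Q/\Z[\tfrac12],\qquad\chi_r(h,m)=\alpha_rh+\beta_rm .
\]
They have odd order. We have $r\in W(\lambda_{h,m})$ exactly when $\chi_r(h,m)=0$ and $\alpha_rh+\beta_rm$ is a $2$-adic unit.

Let $R$ be the set of $r\in\supp\nu$ for which $\alpha_r+\beta_r$ is a $2$-adic unit. Restrict to $h\equiv m\equiv1$ modulo a large power of $2$. Then the second condition says that $r\in R$, and all residues modulo odd numbers still occur. Hence
\[
\sum_{r\in R}\nu(r)\,\mathbf 1_{\ker\chi_r}=0 .
\]
Indicators of distinct kernels of characters of a finite abelian group are linearly independent. To see this, note that $\mathbf 1_{\ker\chi}$ is the average of the powers of $\chi$, and consider a maximal cyclic group $\langle\chi\rangle$ occurring in a relation. So the sum of $\nu(r)$ over those $r\in R$ with $\chi_r=0$ vanishes.

Now $\chi_r=0$ means that $\alpha_r,\beta_r\in\Z[\frac12]$. By maximality of $o(x)$, this is equivalent to $r\in\cC$. The vanishing sum is thus the sum of $\nu$ over $W(\lambda_{1,1})\cap\cC$. This is a path through $x$, so it agrees with the given path on $\supp\nu$.
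\end{proof}

\begin{proposition}\label{prop:g}
There is a finitely supported integer valued function $g$ on the nodes such that, for all $r$,
\begin{equation}\label{eq:g}
\mu(r_\pm)=g(r_\pm)\mp\delta(r),\qquad\text{where }\ \delta(r)=2g(r)-\sigma(r)g(\tau r).
\end{equation}
\end{proposition}

\begin{proof}
Define $g$ by
\[
\epsilon(r)g(r)=\sum_{k\ge0}(k+1)\,\epsilon(\tau^kr)\,\mu(\tau^kr).
\]
Then $\epsilon\mu$ is the second difference of $\epsilon g$ along paths, which is \eqref{eq:g}.

If $g(r)\ne0$, then $r$ is a point of $\supp\mu$ or a descendant of one. Suppose that $v(r)$ is smaller than all values of $v$ on $\supp\mu$. Then the defining sum is the sum of $(v-v(r)+1)\epsilon\mu$ over a whole path through $r$, which vanishes by Lemmas \ref{lem:wall} and \ref{lem:path}. So $g$ has finite support.
\end{proof}

Equivalently, $\mu=\sum_rg(r)\mu_r$, where
\begin{equation}\label{eq:basic}
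\mu_r=[r]-2[r_+]+2[r_-]+[r_{++}]-[r_{+-}]-[r_{-+}]+[r_{--}]
\end{equation}
and $r_{+-}$ means $(r_+)_-$. In particular, $\sum\mu=\sum g$.

\subsection{Counting}

If $g=0$, then $\mu=0$ and $N=n$, and all of Theorem \ref{thm:main} holds. So assume $g\ne0$. We use the following terms.
\begin{itemize}
\item A node is \emph{full} if it or one of its descendants lies in $\supp g$.
\item A \emph{leaf} is a node of $\supp g$ with no full child.
\item A \emph{top} is a node of $\supp g$ with no proper ancestor in $\supp g$.
\item An \emph{exit} is a child of a node of $\supp g$ that is not full.
\item The \emph{mass} of a set of nodes is the sum of the positive part of $\mu$ over it.
\end{itemize}
Equation \eqref{eq:g} and the inequality $\mu\ge-1$ give four facts.
\begin{enumerate}
\item[(i)] If $x$ is an exit with parent $q$, then $\mu(x_\pm)=\pm\sigma(x)g(q)$. So $|g(q)|=1$, and the children of $x$ have mass $1$.
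\item[(ii)] If $p$ is a leaf, then both its children are exits. So $|g(p)|=1$, and its grandchildren have mass $2$. Its children have mass $|\delta(p)|$, which is at most $1$. Hence $g(\tau p)\ne0$, and this mass is $1$ exactly when $g(\tau p)$ is odd.
\item[(iii)] If $\rho$ is a top, then $\mu(\rho)=g(\rho)$ and $\mu(\rho_\pm)=g(\rho_\pm)\mp2g(\rho)$. By (ii), $\rho$ is not a leaf.
\item[(iv)] If $x$ is full and not a leaf, then its proper descendants have mass at least $4$. If two leaves lie below $x$, this follows from (ii). If only one leaf $p$ does, then the sibling of $p$ is an exit, and (i) and (ii) give mass $1+1+2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $p$ be a leaf. By \eqref{eq:basic}, $\mu$ takes the value $g(p)=\pm1$ at
\[
p_{++}=\tfrac{3+p}4,\qquad p_{--}=\tfrac{1+p}4,
\]
and the value $-g(p)$ at
\[
p_{-+}=\tfrac{3-p}4,\qquad p_{+-}=\tfrac{1-p}4 .
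\]
In either case, two of the $r_j$ with $j<n$ differ by $\frac12$. The corresponding multipliers $e^{2\pi ir_j}$ are negatives of each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Give each top the label $\mathsf A$, and label its descendants by the rule in Table \ref{table}. The labels determine a function $\phi$ with values in $\{1,2\}$.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline
label of $r$&$\phi(r)$&label of $r_+$&label of $r_-$&$\psi(r):=\phi(r_+)-\phi(r_-)$\\
\hline\hline
$\mathsf A$&2&$\mathsf A$&$\mathsf B$&1\\ \hline
$\mathsf B$&1&$\mathsf A$&$\mathsf C$&1\\ \hline
$\mathsf C$&1&$\mathsf C$&$\mathsf B$&0\\ \hline
\end{tabular}
\caption{A test function on the tree}\label{table}
\end{table}

In each row, $\phi(r)-2\psi(r)+\psi(r_+)-\psi(r_-)=0$. By \eqref{eq:basic}, this says that $\sum\phi\mu_r=0$. Hence $\sum\phi\mu=0$.

For a leaf $p$, we have $\phi=1$ at both $p_{+-}$ and $p_{--}$, and $\mu$ has opposite signs at these two nodes. Therefore
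\[
|\mu_-|\le2|\mu_+|-1,\qquad|\mu_+|\le2|\mu_-|-1 .
\]
By \eqref{eq:mu}, we get $N-n\le|\mu_+|-1\le n-2$ and $n-N\le|\mu_-|-1\le N-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix a top $\rho$. We claim that $\rho$ and its descendants have mass at least $7$, or else have mass $6$ and $g$ sums to zero on them.

\medskip
\emph{Case 1: one child $x$ of $\rho$ is an exit.} By (i) and (iii), $|g(\rho)|=1$ and $\mu(x)=\pm2$, so $\mu(x)=2$. Thus $x$ and its children have mass $3$. The other child $x'$ is full. If it is not a leaf, the claim follows from (iv).

If $x'$ is a leaf, its proper descendants have mass $3$ by (ii). When $g(\rho)=1$, the node $\rho$ brings the total to at least $7$. When $g(\rho)=-1$, we have $\mu(x')=g(x')-2\ge-1$. So $g(x')=1$, the total mass is $6$, and $g$ sums to zero.

\medskip
\emph{Case 2: both children of $\rho$ are full.} If neither is a leaf, (iv) gives mass at least $8$. So let $x$ be a child that is a leaf.

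Suppose that $g(\rho)$ is even. Then $\delta(x)=0$, which gives $g(\rho)=2$ and $g(x)=\sigma(x)$. So $\mu(x)=-3\sigma(x)$, and this must equal $3$. Then $\rho$, $x$ and the grandchildren of $x$ have mass $2+3+2$.

Suppose that $g(\rho)$ is odd. The proper descendants of each child have mass at least $3$, and at least $4$ if that child is not a leaf. If both children are leaves, then either $\mu(\rho)>0$, or $g(\rho)=-1$ and $\mu(\rho_+)=g(\rho_+)+2>0$. The total is again at least $7$.

\medskip
This proves the claim. Different tops have disjoint sets of descendants. If $n\le7$, then $|\mu_+|\le6$. So there is a single top, and $n-N=\sum g=0$.
\end{proof}

\begin{remark}\label{rem:limit}(Limits of the method)
Take $g(\rho)=g(\rho_+)=-1$ and $g(\rho_-)=1$, with $g=0$ elsewhere. The resulting $\mu$ satisfies $\mu\ge-1$ and the conclusions of Lemma \ref{lem:wall}, and it has $|\mu_+|=7$ and $|\mu_-|=8$. So these conditions do not exclude $N=9$ for $n=8$. We do not know whether any hypersurface realizes such data.
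\end{remark}

\appendix
\section{Appendix: finitely many symmetric orbits among infinitely many}\label{app}

Let $n\ge3$. Choose positive $\omega_1,\dots,\omega_n$ with pairwise irrational ratios and with $\omega_3=\omega_1+\omega_2$. Put
\[
Q=\sum_j\omega_j|z_j|^2,\qquad F=\operatorname{Re}(z_1z_2\bar z_3),\qquad H=Q\big(1+\eta\,\zeta(F/Q^{3/2})\big).
\]
Here $\zeta$ is smooth and even, vanishes near $0$, and is not constant on the range of $F/Q^{3/2}$. For small $\eta>0$, the hypersurface $H^{-1}(1)$ is strictly convex and centrally symmetric.

The functions $Q$ and $F$ Poisson commute, so $F$ is an integral of $H$. Since $F$ is odd, every symmetric closed characteristic lies in $\{F=0\}$. Near that set $H=Q$. So the symmetric closed characteristics are the $n$ coordinate circles, and they are nondegenerate.

Let $D=|z_1|^2-|z_2|^2$. Consider the points of $\C^3\cap H^{-1}(1)$ with positive real coordinates that maximize $F$ on their common level set of $Q$ and $D$. They form a curve, because $\log F$ is strictly concave in the variables $|z_j|^2$ there. Along this curve $dH=\alpha\,dQ+\beta\,dD$, with $\alpha>0$. The flow through such a point rotates the three coordinates with frequencies proportional to
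\[
\alpha\omega_1+\beta,\qquad\alpha\omega_2-\beta,\qquad\alpha\omega_3 .
\]
The ratio $\beta/\alpha$ is continuous. It vanishes near the ends of the curve, where $F$ is small, and it does not vanish identically. So these frequencies are commensurable at infinitely many points of the curve. These points lie on infinitely many distinct closed characteristics.

\begin{thebibliography}{CGG2}
\bibitem[AK]{AK} A. Abbondandolo and J. Kang, \emph{Symplectic homology of convex domains and Clarke's duality}, Duke Math. J. 171 (2022).
\bibitem[ALM]{ALM} M. Abreu, H. Liu and L. Macarini, \emph{Symmetric periodic Reeb orbits on the sphere}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem[Br]{Br} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.
\bibitem[CGG1]{CGG1} E. \c Cineli, V. Ginzburg and B. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures}, arXiv:2410.13093.
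\bibitem[CGG2]{CGG2} E. \c Cineli, V. Ginzburg and B. G\"urel, \emph{On the Hofer--Zehnder conjecture for Reeb flows without symmetry}, arXiv:2611.17542.
\bibitem[DDE]{DDE} G. Dell'Antonio, B. D'Onofrio and I. Ekeland, \emph{Les syst\`emes hamiltoniens convexes et pairs ne sont pas ergodiques en g\'en\'eral}, C. R. Acad. Sci. Paris 315 (1992).
\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.
\bibitem[E]{E} I. Ekeland, \emph{Convexity Methods in Hamiltonian Mechanics}, Springer, 1990.
\bibitem[K]{K} D. Kubert, \emph{The universal ordinary distribution}, Bull. Soc. Math. France 107 (1979).
\bibitem[LLZ]{LLZ} C. Liu, Y. Long and C. Zhu, \emph{Multiplicity of closed characteristics on symmetric convex hypersurfaces in $\R^{2n}$}, Math. Ann. 323 (2002).
\bibitem[LWY]{LWY} H. Liu, J. Wang and J. Yan, \emph{Refinements of Franks' theorem and applications in Reeb dynamics}, preprint, 2022.
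\bibitem[L]{L} Y. Long, \emph{Index Theory for Symplectic Paths with Applications}, Birkh\"auser, 2002.
\bibitem[LZ]{LZ} Y. Long and C. Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. 155 (2002).
\bibitem[Sh]{Sh} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022).
\bibitem[W]{W} W. Wang, \emph{Symmetric closed characteristics on symmetric compact convex hypersurfaces in $\R^{2n}$}, J. Differential Equations 246 (2009).
\bibitem[Wa]{Wa} A. Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969).
\end{thebibliography}

\end{document}
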